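\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rep}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Generically $\tau$-reduced components and Cartan determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the generically $\tau$-reduced components of the module varieties of a finite-dimensional algebra are distinguished by their dimension vectors. For the components which are additive under scaling, this happens precisely when finitely many factor algebras, indexed by the vertices of a polytope, have positive Cartan determinant. We prove that over a monomial algebra all generically $\tau$-reduced components are additive. As applications, a theorem on gentle algebras is extended to quadratic monomial algebras, and the algebras with radical square zero whose $\tau$-rigid modules are determined by dimension vectors are classified. An example shows that the criterion cannot be tested on $\tau$-tilting modules alone.
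\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
For the path algebra of an acyclic quiver, the variety of modules with a given dimension vector is an affine space. Hence a general module, and in particular a rigid one, is specified by its dimension vector. For an algebra with relations the module varieties are usually reducible. The role of general modules is then played by the generically $\tau$-reduced components, which Geiss, Leclerc and Schr\"oer \cite{GLS} introduced in order to construct bases of cluster algebras. They include the orbit closures of the $\tau$-rigid modules of \cite{AIR}, and Plamondon \cite{Plamondon} parametrized them by $g$-vectors.

Dimension vectors are coarser invariants. Whether they still separate these components has been understood one class of algebras at a time. The case of triangular algebras follows from the classification of Bobi\'nski and Schr\"oer \cite{BS}. Gentle Jacobian algebras were treated by Geiss, Labardini-Fragoso and Schr\"oer \cite{GLFS}. Using a surface model, Fu and Geng \cite{FG} proved that the $\tau$-rigid modules over a gentle algebra are determined by their dimension vectors if and only if there is no oriented cycle of even length with full relations. These results rely on a triangular order or on a classification of the modules. We consider the following question with neither tool available.
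\begin{itemize}
\item For which algebras does every module variety have at most one generically $\tau$-reduced component?
\end{itemize}

\subsection{Main results}
Let $A$ be a basic finite-dimensional algebra with $n$ simple modules. For $g\in\Z^n$, the cokernels of the general projective presentations of class $g$ fill out a generically $\tau$-reduced component $Z(g)$, whose dimension vector we denote by $d(g)$ ({\it cf.} Section~\ref{ss:presentations}). We call $g$, and also the component $Z(g)$, {\it additive} if $d(mg)=m\,d(g)$ for all $m\geq 1$. Every $g$ has an additive positive multiple, and the orbit closure of every $\tau$-rigid module is additive.

Let $\mathcal N(A)\subset\R^n$ be the convex hull of the dimension vectors of all submodules of the injective cogenerator $DA$. We call a two-sided ideal $\fa$ {\it extremal} if $\dimv D(A/\fa)$ is a vertex of $\mathcal N(A)$. Each vertex comes from exactly one ideal (Lemma~\ref{l:extremal}), so there are finitely many extremal ideals. We write $C_B$ for the Cartan matrix of an algebra $B$.

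\begin{theorem}\label{t:main}
Let $A$ be a basic finite-dimensional algebra.
\begin{itemize}
\item[(1)] Different additive components have different dimension vectors if and only if $\det C_{A/\fa}>0$ for every extremal ideal $\fa$. In this case, non-isomorphic $\tau$-rigid $A$-modules have different dimension vectors.
\item[(2)] The number of additive components of $\rep(A,d)$ is bounded independently of $d$ if and only if $\det C_{A/\fa}\neq 0$ for every extremal ideal $\fa$.
\item[(3)] Suppose that every $g\in\Z^n$ is additive. Then each $\rep(A,d)$ has exactly one generically $\tau$-reduced component if and only if $\det C_{A/\fa}=1$ for every extremal ideal $\fa$.
\end{itemize}
\end{theorem}

The proof extends $g\mapsto\lim_m d(mg)/m$ to a piecewise linear self-map of $\R^n$. We show that this map has degree one and that its Jacobians are the above Cartan determinants. The polytope $\mathcal N(A)$ is a Harder--Narasimhan polytope in the sense of \cite{BKT}, and the connection of such polytopes with general presentations is due to Fei \cite{Fei}. The passage from positive Jacobians to injectivity is classical in the theory of linear complementarity ({\it cf.} \cite{STW,KL}).

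For monomial algebras the word ``additive'' may be deleted from Theorem~\ref{t:main}, so the question is answered completely for them.

\begin{theorem}\label{t:monomial}
If $A$ is a monomial algebra, then every $g\in\Z^n$ is additive.
\end{theorem}

When the relations are quadratic, the criterion can be checked on the quiver. Let $A=KQ/\langle R\rangle$, where $R$ is a set of paths of length two. A {\it cycle with full relations} is an oriented cycle $a_1\cdots a_m$ of pairwise distinct arrows such that $a_1a_2,\dots,a_{m-1}a_m$ and $a_ma_1$ belong to $R$.

\begin{theorem}\label{t:quadratic}
Let $A$ be a finite-dimensional quadratic monomial algebra without cycles of even length with full relations. Then each $\rep(A,d)$ has at most one generically $\tau$-reduced component. There is exactly one for every $d$ if and only if $A$ has finite global dimension.
\end{theorem}

The algebras in Theorem~\ref{t:quadratic} may be wild. For gentle algebras it gives the theorem of \cite{FG}, strengthened from $\tau$-rigid modules to all generically $\tau$-reduced components (Corollary~\ref{c:gentle}). For algebras with radical square zero we obtain the following classification.

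\begin{theorem}\label{t:radical}
If $\operatorname{rad}^2A=0$, then the following are equivalent.
\begin{itemize}
\item[(a)] Non-isomorphic $\tau$-rigid $A$-modules have different dimension vectors.
\item[(b)] Each $\rep(A,d)$ has at most one generically $\tau$-reduced component.
\item[(c)] All principal minors of $C_A$ are positive.
\end{itemize}
\end{theorem}

For a basic support $\tau$-tilting module $M$, the Cartan determinant of $\End_A(M)$ is one of the determinants in Theorem~\ref{t:main} (Lemma~\ref{l:end}). One might hope that these suffice when only $\tau$-rigid modules are of interest. They do not.

\begin{theorem}\label{t:example}
There is a quadratic monomial algebra $A$ with two simple modules such that $\det C_{\End_A(M)}>0$ for every basic support $\tau$-tilting module $M$, but two non-isomorphic indecomposable $\tau$-rigid $A$-modules have the same dimension vector.
\end{theorem}

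For an arbitrary algebra our results fall short of a full answer in two respects. If non-additive components are included, we only prove that positivity is necessary. If one restricts to $\tau$-rigid modules, we only prove that it is sufficient.

Section~\ref{s:preliminaries} collects the facts we use on general presentations and $\tau$-tilting theory. Theorem~\ref{t:main} is proved in Section~\ref{s:degree}, and Theorems~\ref{t:monomial}--\ref{t:radical} in Section~\ref{s:monomial}. Section~\ref{s:example} contains the example.

\subsection*{Convention}
The ground field $K$ is algebraically closed of any characteristic, and $D=\Hom_K(-,K)$. Modules are finite-dimensional right modules unless stated otherwise. Paths are composed from left to right. We fix primitive orthogonal idempotents $e_1,\dots,e_n$ of $A$ with sum $1$, and put $P_i=e_iA$ and $I_i=D(Ae_i)$. The simple socle of $I_i$ is $S_i$. For a factor algebra $B$ of $A$ we set $C_B=(\dim e_iBe_j)$, where $i,j$ run over the idempotents which are non-zero in $B$. The empty matrix has determinant $1$.

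The standard basis of $\R^n$ is $\varepsilon_1,\dots,\varepsilon_n$ and the standard pairing is $\langle-,-\rangle$. Vectors are compared coordinatewise. We write $[x]_+=\max\{x,0\}$, and $g=g^+-g^-$ with $g^\pm_i=[\pm g_i]_+$. For a subset $J$ of $\{1,\dots,n\}$, we view $\R^J$ as a coordinate subspace and write $g_J$ for the projection of $g$ onto it.

\section{Preliminaries}\label{s:preliminaries}

\subsection{Recollection on general presentations}\label{ss:presentations}
Let $\rep(A,d)$ be the variety of $A$-modules with dimension vector $d$. An irreducible component $Z$ is {\it generically $\tau$-reduced} if the minimal codimension of an orbit in $Z$ equals the minimum of $\dim\Hom_A(M,\tau M)$ over $M\in Z$.

For $a\in\N^n$ put $P(a)=\bigoplus_iP_i^{a_i}$, and for $g\in\Z^n$ put
\[
\Hom(g)=\Hom_A(P(g^-),P(g^+)).
\]
If $P(b)\to P(a)\to M\to 0$ is a minimal projective presentation, we set $g(M)=a-b$. The elements of maximal rank form a dense open subset of $\Hom(g)$, and their cokernels have a common dimension vector $d(g)$. Taking direct sums shows that $d(mg)\leq m\,d(g)$. Let $Z(g)\subset\rep(A,d(g))$ be the closure of the union of the orbits of these cokernels. It does not change if we pass to a smaller dense open subset of $\Hom(g)$.

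\begin{theorem}[{\cite[Theorem 1.2]{Plamondon}}]\label{t:plamondon}
Each $Z(g)$ is a generically $\tau$-reduced component, and every generically $\tau$-reduced component is of this form.
\end{theorem}

The next lemma is also implicit in \cite{Plamondon}.

\begin{lemma}\label{l:same}
Suppose that $d(g)=d(g')$, and let $J$ be the support of this vector. Then $Z(g)=Z(g')$ if and only if $g_J=g'_J$.
\end{lemma}

\begin{proof}
Put $B=A/\langle e_i\mid i\notin J\rangle$. The cokernel of a general $f\in\Hom(g)$ is a $B$-module, so it is also the cokernel of $f\otimes_AB$. The latter is a general presentation of class $g_J$ over $B$. Hence $g_J=g'_J$ implies $Z(g)=Z(g')$.

Conversely, suppose that $Z(g)=Z(g')$. Two dense constructible subsets of this variety meet, so some module $M$ is the cokernel of elements $f\in\Hom(g)$ and $f'\in\Hom(g')$ of maximal rank. Now $f$ is the direct sum of a minimal presentation of $M$ and a map $P\to 0$. We have $\Hom_A(P,M)=0$, since a lift of a non-zero map would enlarge the image of $f$. Thus $g_J=g(M)_J$, and likewise $g'_J=g(M)_J$.
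\end{proof}

\subsection{Recollection on $\tau$-tilting theory}\label{ss:tau}
We refer to \cite{AIR,DF,DIJ} for the facts in this subsection. A module $M$ with minimal projective presentation $f$ is $\tau$-rigid if and only if $\Hom_A(f,M)$ is surjective. A {\it $\tau$-rigid pair} $(M,P(v))$ consists of a $\tau$-rigid module and a projective module with $\Hom_A(P(v),M)=0$. Its $g$-vector is $g=g(M)-v$. The map $f\oplus(P(v)\to0)$ lies in $\Hom(g)$, and its orbit under $\operatorname{Aut}P(g^-)\times\operatorname{Aut}P(g^+)$ is open. Hence $Z(g)$ is the orbit closure of $M$. Applying this to $(M^m,P(mv))$, we see that $g$ is additive.

A basic $\tau$-rigid pair with $n$ indecomposable summands is a {\it support $\tau$-tilting pair}. Such pairs correspond to the basic two-term silting complexes. The $g$-vectors of the summands form a basis of $\Z^n$, and we call the cone which they span a {\it chamber}. Every integer point of a chamber is the $g$-vector of a $\tau$-rigid pair. Each facet of a chamber is a facet of exactly one other chamber, which lies on the opposite side.

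\subsection{Submodules of maximal weight}
Let $g\in\R^n$. We call $\langle g,\dimv U\rangle$ the {\it weight} of a module $U$. Since
\[
\dimv(U+U')+\dimv(U\cap U')=\dimv U+\dimv U',
\]
the submodules of maximal weight of a module $N$ are closed under sums and intersections. Let $t_gN$ be the smallest one ({\it cf.} \cite{BKT}). Every non-zero quotient of $t_gN$ has positive weight, and no submodule of $N/t_gN$ has positive weight. Therefore
\begin{equation}\label{e:torsion}
\Hom_A(t_gN,N'/t_gN')=0\quad\text{for all modules $N$ and $N'$.}
\end{equation}
In particular, $t_g$ is a subfunctor of the identity and commutes with direct sums. Define $\delta\colon\R^n\to\R^n_{\geq0}$ by
\[
\delta_i(g)=\max_{U\subset I_i}\langle g,\dimv U\rangle=\langle g,\dimv t_gI_i\rangle .
\]

The following is a case of a theorem of Fei \cite{Fei}. We include a proof which is valid in every characteristic.

\begin{lemma}\label{l:fei}
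Let $g\in\Z^n$. Then $d(g)\geq\delta(g)$, and $d(mg)=m\,\delta(g)$ for all large $m$. Consequently, $g$ is additive if and only if $d(g)=\delta(g)$, and $mg$ is additive for all large $m$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\mathcal B$ be the space of all linear maps
\[
\Hom_A(f,I_i)\colon \Hom_A(P(g^+),I_i)\to\Hom_A(P(g^-),I_i),\qquad f\in\Hom(g).
\]
Then $d_i(mg)$ is the least dimension of the kernel of an element of $\mathcal B\otimes M_m(K)$. Let $c$ be the maximum of $\dim X-\dim\mathcal BX$ over all subspaces $X$ of the source. Clearly $d_i(mg)\geq mc$. The description of non-commutative rank by shrunk subspaces \cite{FR,IQS} says that equality holds for all large $m$. It remains to see that $c=\delta_i(g)$.

Taking $X=\Hom_A(P(g^+),U)$ for $U\subset I_i$ gives $c\geq\delta_i(g)$. The subspaces attaining $c$ are closed under sums, so the largest one is stable under $\prod_j\GL_{g_j^+}(K)$. It therefore has the form $X=\bigoplus_jX_j^{g_j^+}$ with $X_j\subset I_ie_j$, where we take $X_j=0$ if $g_j^+=0$. Let $U$ be the submodule generated by the $X_j$. Then $\mathcal BX=\Hom_A(P(g^-),U)$, whence $c\leq\langle g,\dimv U\rangle\leq\delta_i(g)$.

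The last assertions follow from $m\,\delta(g)\leq d(mg)\leq m\,d(g)$.
\end{proof}

\section{The dimension map and its degree}\label{s:degree}

\subsection{Extremal ideals}
The normal cone of a vertex of $\mathcal N(A)$ is the set of $g$ for which $\langle g,-\rangle$ attains its maximum on $\mathcal N(A)$ at that vertex. These cones are rational, have dimension $n$ and cover $\R^n$.

\begin{lemma}\label{l:extremal}
Each vertex of $\mathcal N(A)$ is the dimension vector of a unique submodule of $DA$. This submodule is $D(A/\fa)$ for a two-sided ideal $\fa$, and there is no non-zero homomorphism of left modules $\fa\to A/\fa$.

Let $\sigma_\fa$ be the normal cone of the vertex and $J=J_\fa=\{i\mid e_i\notin\fa\}$. Then
\begin{equation}\label{e:linear}
\delta(g)=C_{A/\fa}^{\tr}\,g_J\in\R^J\qquad\text{for all }g\in\sigma_\fa,
\end{equation}
and the support of $\delta(g)$ is exactly $J$ if $g$ is an interior point of $\sigma_\fa$.
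\end{lemma}

\begin{proof}
Let $g$ be an interior point of the normal cone. The submodules of $DA$ of maximal weight are those whose dimension vector is the given vertex. They all contain $t_gDA$, so they are all equal to it. Write $t_gDA=D(A/\fa)$ with $\fa$ a left ideal. By \eqref{e:torsion}, this submodule is stable under all endomorphisms of $DA$, which means that $\fa$ is two-sided. The statement on homomorphisms is the dual of \eqref{e:torsion}.

Since $t_g$ commutes with direct sums, we have $t_gI_i=D((A/\fa)e_i)$. Hence
\[
\delta_i(g)=\sum_j g_j\dim e_j(A/\fa)e_i ,
\]
and this number is positive exactly when $t_gI_i\neq0$, that is, when $i\in J$. Formula \eqref{e:linear} extends to the boundary of $\sigma_\fa$ by continuity.
\end{proof}

\subsection{The dimension map}
The map $\delta$ does not see the direct summands $P\to0$ of a presentation. To record them, put
\[
\psi_i(g)=\max_{0\neq U\subset I_i}\frac{\langle g,\dimv U\rangle}{\dim Ue_i},\qquad
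\nu_i(g)=[-\psi_i(g)]_+,\qquad \varphi=\delta-\nu .
\]
The denominators are positive because every such $U$ contains $S_i$. Note that $\psi_i(g+t\varepsilon_i)=\psi_i(g)+t$, and that $\delta_i(g)=0$ if and only if $\psi_i(g)\leq0$. Thus $\varphi(g)^+=\delta(g)$. The map $\varphi\colon\R^n\to\R^n$ is continuous, and it is given by a rational matrix on each cone of some finite complete rational fan.

\begin{lemma}\label{l:slide}
Let $g\in\R^n$, let $E=\{i\mid\delta_i(g)=0\}$ and let $w\in\R^E$. Then $\delta(g+w)=\delta(g)$ if and only if $w\leq\nu(g)$. In this case $\varphi(g+w)=\varphi(g)+w$.
\end{lemma}

\begin{proof}
We call the composition factors $S_i$ with $i\in E$ the $E$-factors of a module. We start with two observations on an arbitrary $h\in\R^n$.

(i) {\it If $\delta_i(h)=0$ for all $i\in E$, then no module $t_hN$ has an $E$-factor.} Otherwise there would be a non-zero map $t_hN\to I_i$ with $i\in E$, and its image would have positive weight.

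(ii) {\it If $\delta_i(h)>0$ for some $i\in E$, then there are $l\in E$ and $U\subset I_l$ such that $\langle h,\dimv U\rangle>0$ and the socle is the only $E$-factor of $U$.} Indeed, choose $U$ of least dimension among the quotients of $t_hI_i$ which have an $E$-factor. It has positive weight. For every simple submodule $S$, the quotient $U/S$ has no $E$-factor. So $U$ has a single $E$-factor $S_l$, and this is its socle.

Suppose that $w\leq\nu(g)$. For $l\in E$ and a non-zero $U\subset I_l$ whose only $E$-factor is the socle, we have
\[
\langle g+w,\dimv U\rangle\leq\psi_l(g)+w_l\leq0 .
\]
By (ii), $\delta_i(g+w)=0$ for all $i\in E$. By (i), the maxima defining $\delta(g)$ and $\delta(g+w)$ are attained on modules without $E$-factors, and on such modules the two weights agree. Hence $\delta(g+w)=\delta(g)$.

Suppose next that $w_i>\nu_i(g)$ for some $i\in E$. Then $h=g+w_i\varepsilon_i$ satisfies $\delta_i(h)>0$. Take $l$ and $U$ as in (ii). If $l\neq i$, then $U$ has positive weight for $g$, contrary to $\delta_l(g)=0$. So $l=i$, and $\langle g+w,\dimv U\rangle=\langle h,\dimv U\rangle>0$. Hence $\delta(g+w)\neq\delta(g)$.

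Finally, let $w\leq\nu(g)$. Apply the equivalence just proved both to $g$ and to $g+w$. For $w'\in\R^E$ we find that $w'\leq\nu(g+w)$ if and only if $w+w'\leq\nu(g)$. Thus $\nu(g+w)=\nu(g)-w$.
\end{proof}

\begin{corollary}\label{c:fibres}
Let $g,g'\in\R^n$ satisfy $\delta(g)=\delta(g')$, and let $J$ be the support of this vector.
\begin{itemize}
\item[(1)] If $\varphi$ is injective, then $g_J=g'_J$.
\item[(2)] If $\varphi(g)=\varphi(g')$ and $g\neq g'$, then $g_J\neq g'_J$.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma~\ref{l:slide} gives $\varphi(g+\nu(g))=\delta(g)=\varphi(g'+\nu(g'))$, which proves (1). If $g_J=g'_J$, the same lemma gives $\varphi(g')=\varphi(g)+(g'-g)$, which proves (2).
\end{proof}

\begin{proposition}\label{p:degree}
\begin{itemize}
\item[(1)] On a non-empty open subset of $\sigma_\fa$ where $\varphi$ is linear, its determinant is $\det C_{A/\fa}$.
\item[(2)] The map $\varphi$ is proper and has degree $1$. In particular, it is surjective.
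\item[(3)] The map $\varphi$ is injective if and only if $\det C_{A/\fa}>0$ for every extremal ideal $\fa$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Put $J=J_\fa$. At interior points of $\sigma_\fa$ we have $\varphi(g)_J=C^{\tr}_{A/\fa}g_J$ by Lemma~\ref{l:extremal}. For $l\notin J$ and $t\geq0$ we have $\varphi(g-t\varepsilon_l)=\varphi(g)-t\varepsilon_l$ by Lemma~\ref{l:slide}. So the matrix of $\varphi$ is block triangular, and its diagonal blocks are $C^{\tr}_{A/\fa}$ and an identity matrix.

(2) If $g_i>0$, then $\varphi_i(g)=\delta_i(g)\geq g_i>0$ because $S_i\subset I_i$. If $g\leq0$, then $\varphi(g)=g$ by Lemma~\ref{l:slide} applied at the origin. Therefore $(1-s)\varphi(g)+sg\neq0$ whenever $g\neq0$ and $0\leq s\leq1$. These maps are positively homogeneous, so they form a proper homotopy from $\varphi$ to the identity.

(3) Fix a finite complete fan on whose cones $\varphi$ is linear. Call $y\in\R^n$ {\it regular} if it lies in the image of no cone whose image has dimension less than $n$. The regular points form a dense open set. By (2), for regular $y$ we have
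\begin{equation}\label{e:degree}
\sum_{\varphi(g)=y}\operatorname{sgn}\det\varphi'(g)=1,
\end{equation}
where $\varphi'(g)$ is the derivative of $\varphi$ at $g$.

If $\varphi$ is injective, then it is non-singular on each maximal cone. The image of that cone contains a regular point, and \eqref{e:degree} shows that the determinant is positive. Now apply (1).

Conversely, suppose that all the determinants are positive. Then the fibres of $\varphi$ are finite, and by \eqref{e:degree} a regular point has exactly one preimage. Assume that $\varphi(g)=\varphi(g')=y$ with $g\neq g'$. Choose disjoint closed balls centred at $g$ and $g'$ which contain no further preimage of $y$. The degree of $\varphi$ on either ball is constant on a neighbourhood of $y$, and at a regular point it counts the preimages in that ball. Each ball contains preimages of regular points arbitrarily close to $y$, so both degrees are at least $1$. Thus the regular points near $y$ have two preimages, a contradiction.
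\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
(1) Suppose that all the determinants are positive, so that $\varphi$ is injective. Let $g$ and $g'$ be additive with $d(g)=d(g')$. Then $\delta(g)=\delta(g')$ by Lemma~\ref{l:fei}. Corollary~\ref{c:fibres}(1) and Lemma~\ref{l:same} give $Z(g)=Z(g')$. The assertion on $\tau$-rigid modules follows from Section~\ref{ss:tau}, since different orbits have different closures.

Suppose that some determinant is not positive. Then $\varphi(g)=\varphi(g')$ for some $g\neq g'$. Choose rational polyhedral cones $\sigma\ni g$ and $\sigma'\ni g'$ on which $\varphi$ is linear. The pairs in $\sigma\times\sigma'$ with equal images form a rational polyhedral cone which is not contained in the diagonal. So we may take $g$ and $g'$ integral and, after scaling, additive. Then $d(g)=d(g')$, while $Z(g)\neq Z(g')$ by Corollary~\ref{c:fibres}(2) and Lemma~\ref{l:same}.

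(2) Suppose that $\det C_{A/\fa}\neq0$. By \eqref{e:linear}, two additive vectors $g,g'\in\sigma_\fa$ with $d(g)=d(g')$ agree on $J_\fa$, and this set contains the support of $d(g)$. So they define the same component. If no determinant vanishes, the number of extremal ideals is therefore a bound.

Suppose instead that $C^{\tr}_{A/\fa}x=0$ for some non-zero $x\in\Z^{J_\fa}$. The interior of $\sigma_\fa$ contains a segment with rational endpoints which is parallel to $x$. On this segment $\delta$ is constant with support $J_\fa$. Take any finite number of its rational points, and multiply them by a common integer so that they become additive. By Lemma~\ref{l:same}, they give pairwise different components with the same dimension vector.

(3) Suppose that all the determinants equal $1$, and let $d\in\N^n$. By Proposition~\ref{p:degree}(2) there is $g\in\R^n$ with $\varphi(g)=d$, and hence $\delta(g)=d$. Say $g\in\sigma_\fa$. By \eqref{e:linear}, the coordinates of $g$ in $J_\fa$ are integers and $d$ vanishes outside $J_\fa$. By Lemma~\ref{l:slide}, we may round down the other coordinates of $g$ without changing $\delta(g)$. Then $Z(g)$ has dimension vector $d$. It is the only such component by (1) and Theorem~\ref{t:plamondon}.

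Conversely, suppose that there is exactly one component for each $d$. By (1), all the determinants are positive, so $\varphi$ is injective. Assume that $\det C_{A/\fa}>1$, and put $J=J_\fa$. The image of the interior of $\sigma_\fa$ under $\delta$ is an open cone in $\R^J$. It therefore contains an integer point $d=\delta(g)$ outside the lattice $C^{\tr}_{A/\fa}\Z^J$. The support of $d$ is $J$, and $g_J$ is not integral. By Corollary~\ref{c:fibres}(1), no $g'\in\Z^n$ satisfies $\delta(g')=d$. Hence $\rep(A,d)$ has no generically $\tau$-reduced component, a contradiction. \qed

\section{Monomial algebras}\label{s:monomial}
In this section $A$ is the quotient of a path algebra $KQ$ by an admissible ideal generated by paths. The non-zero paths form a basis of $A$. If $r=pq$, we call $q$ a {\it suffix} of $r$; trivial paths are allowed.

\subsection{Additivity}
\begin{proof}[Proof of Theorem~\ref{t:monomial}]
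Write $P(g^+)=\bigoplus_uP_{i(u)}$ and $P(g^-)=\bigoplus_vP_{j(v)}$. The generic element $f$ of $\Hom(g)$ has entries $\sum_px_{u,v,p}\,p$. Here $p$ runs over the non-zero paths from $i(u)$ to $j(v)$, and the $x_{u,v,p}$ are indeterminates.

The source of $f$ has a basis of pairs $(v,q)$, where $q$ is a non-zero path starting at $j(v)$. The target has a similar basis of pairs $(u,r)$. Let $G$ be the bipartite graph on these two bases in which $(v,q)$ is joined to $(u,pq)$, whenever $pq\neq0$, by an edge labelled $x_{u,v,p}$. We define the {\it length} of this edge to be the length of $p$. The matrix of $f$ is the matrix of edge labels. Different edges with the same label are disjoint. We claim that the rank of $f$ equals the largest size $\mu(G)$ of a matching in $G$. It is clearly at most $\mu(G)$.

We first show that in any induced subgraph of $G$, each edge of least length belongs to some maximum matching. Let the edge join $(v,q)$ and $(u,pq)$, and take a maximum matching which does not contain it. If only one of its endpoints is matched, we exchange one edge. Otherwise $(v,q)$ is matched to some $(u',p'q)$, and $(u,pq)$ is matched to some $(v',q')$. Then $pq=p''q'$, where $p''$ is at least as long as $p$. So $q'$ is a suffix of $q$, and hence of $p'q$. Thus $(v',q')$ is adjacent to $(u',p'q)$, and exchanging partners gives the required matching.

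Now list the indeterminates as $x_1,x_2,\dots$ in order of non-decreasing length. Put $G_1=G$. Let $F_k$ be the set of all edges of $G_k$ labelled $x_k$, and obtain $G_{k+1}$ from $G_k$ by deleting their endpoints. None of the labels $x_1,\dots,x_{k-1}$ occurs in $G_k$. Applying the previous paragraph to the edges of $F_k$ one after another, we get $\mu(G_k)=|F_k|+\mu(G_{k+1})$. Therefore $F=\bigcup_kF_k$ is a maximum matching.

Moreover, $F$ is the only matching whose labels have product $\prod_kx_k^{|F_k|}$. Indeed, such a matching must contain all of $F_1$. Its remaining edges then lie in $G_2$, so it contains all of $F_2$, and so on. Hence this monomial has coefficient $\pm1$ in the minor of $f$ on the endpoints of $F$. This proves the claim.

The graph for $mg$ is obtained from $G$ by replacing each vertex by $m$ copies and each edge by a complete bipartite graph. By K\"onig's theorem, $G$ has a vertex cover of size $\mu(G)$. So the new graph has a vertex cover of size $m\mu(G)$, and the generic rank in $\Hom(mg)$ is at most $m\mu(G)$. Thus the sum of the coordinates of $d(mg)$ is at least that of $m\,d(g)$. Since $d(mg)\leq m\,d(g)$, the two vectors are equal.
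\end{proof}

\subsection{Quadratic relations}
\begin{lemma}\label{l:arrows}
Every extremal ideal of a monomial algebra is spanned by paths. If the algebra is quadratic, every extremal ideal is generated by vertices and arrows.
\end{lemma}

\begin{proof}
Let $\fa$ be extremal. Order the non-zero paths by length and then lexicographically. The leading paths of the non-zero elements of the spaces $e_i\fa e_j$ span a left ideal $\fa'$ with $\dim e_i\fa'=\dim e_i\fa$ for all $i$. By the uniqueness in Lemma~\ref{l:extremal}, $\fa'=\fa$.

It follows that $\fa$ is the direct sum of the left ideals $Ap$, where $p$ runs over the non-zero paths in $\fa$ with no proper suffix in $\fa$. Suppose that $A$ is quadratic and that $\fa$ is not generated by vertices and arrows. Then $\fa$ contains a non-zero path $p$ of length at least two with no proper subpath in $\fa$. Let $a$ be the first arrow of $p$. As the relations are quadratic, $p$ and $a$ have the same left annihilator. So $p\mapsto a$ defines a non-zero homomorphism $Ap\to A/\fa$. Since $Ap$ is a direct summand of $\fa$, this contradicts Lemma~\ref{l:extremal}.
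\end{proof}

For a quadratic monomial algebra $B=KQ/\langle R\rangle$, let $Z_B$ be the square matrix indexed by the arrows whose $(a,b)$-entry is $1$ if $ab\in R$ and $0$ otherwise. For gentle algebras, the next lemma is Holm's formula \cite{Holm}.

\begin{lemma}\label{l:det}
If $B$ is a finite-dimensional quadratic monomial algebra, then
\[
\det C_B=\det(1+Z_B)=\sum_{\mathcal C}\ \prod_{c\in\mathcal C}(-1)^{\ell(c)-1}.
\]
Here $\mathcal C$ runs over the sets of pairwise arrow-disjoint cycles with full relations, including the empty set. Cycles are taken up to rotation, and $\ell(c)$ is the length of $c$.
\end{lemma}

\begin{proof}
Let $S$ be the vertex-by-arrow matrix recording sources, and $T$ the arrow-by-vertex matrix recording targets. The matrix $N=TS-Z_B$ records the non-zero products of two arrows. It is nilpotent because $B$ is finite-dimensional. Counting paths gives $C_B=1+S(1-N)^{-1}T$. Hence
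\[
\det C_B=\det\bigl(1+(1-N)^{-1}TS\bigr)=\det(1-N+TS)=\det(1+Z_B).
\]
The second equality of the lemma is the expansion of this determinant into cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quadratic}]
Let $\fa$ be extremal. By Lemma~\ref{l:arrows}, $A/\fa$ is given by a subquiver of $Q$ with the induced relations. So it has no cycle of even length with full relations, and every summand in Lemma~\ref{l:det} equals $1$. Thus $\det C_{A/\fa}\geq1$, with equality if and only if $A/\fa$ has no cycle with full relations. The zero ideal is extremal, as one sees by taking $g$ with positive coordinates. Hence all these determinants equal $1$ if and only if $A$ has no cycle with full relations.

For an arrow $a$, the syzygy of $aA$ is $\bigoplus_{ab\in R}bA$, and $\operatorname{rad}A=\bigoplus_aaA$. So the last condition is equivalent to finite global dimension. The result now follows from Theorems~\ref{t:main} and~\ref{t:monomial}.
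\end{proof}

\begin{corollary}\label{c:gentle}
For a gentle algebra $A$, the following are equivalent.
\begin{itemize}
\item[(a)] Non-isomorphic $\tau$-rigid $A$-modules have different dimension vectors.
\item[(b)] Each $\rep(A,d)$ has at most one generically $\tau$-reduced component.
\item[(c)] There is no cycle of even length with full relations.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{t:quadratic} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear. In a gentle algebra the cycles with full relations are pairwise arrow-disjoint, so $\det C_A=\prod_c(1-(-1)^{\ell(c)})$. If (c) fails, this determinant vanishes. Then two non-isomorphic projective modules have the same dimension vector.
\end{proof}

\subsection{Radical square zero}
\begin{proof}[Proof of Theorem~\ref{t:radical}]
Let $q_{ji}$ be the number of arrows from $j$ to $i$, so that $C_A=1+(q_{ji})$. We have $I_i/S_i=\bigoplus_jS_j^{q_{ji}}$. It follows that
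\[
\delta_i(g)=\Bigl[g_i+\sum_jq_{ji}[g_j]_+\Bigr]_+,\qquad\varphi(g)=C_A^{\tr}g^+-g^- .
\]
On the orthant whose positive coordinates are indexed by $L$, the determinant of $\varphi$ is the principal minor $\Delta_L$ of $C_A$. By Proposition~\ref{p:degree}(1), the determinants in Theorem~\ref{t:main} are therefore exactly the principal minors. Together with Theorem~\ref{t:monomial}, this gives (b)$\Leftrightarrow$(c). The implication (b)$\Rightarrow$(a) is clear.

Suppose that (c) fails. Since $\Delta_\emptyset=1$, there are $L$ and $k\notin L$ with $\Delta_L>0\geq\Delta_{L\cup\{k\}}$. For $i\notin L$, the arrows from $L$ to $i$ define a left $\add(\bigoplus_{j\in L}P_j)$-approximation $P_i\to\bigoplus_{j\in L}P_j^{q_{ji}}$. By silting mutation \cite{AI}, these maps together with the $P_j$, $j\in L$, form a two-term silting complex. Its chamber is spanned by
\[
\varepsilon_j\quad(j\in L)\qquad\text{and}\qquad-\varepsilon_i+\sum_{j\in L}q_{ji}\varepsilon_j\quad(i\notin L).
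\]
Let $h$ be the sum of these vectors, leaving out the one with $i=k$. Then $h_k=0$, the coordinates of $h$ in $L$ are positive, and all the others are negative. As $h$ lies in the relative interior of a facet, some neighbourhood of $h$ is covered by two chambers.

Near $h$, the map $\varphi$ is given by a matrix $F$ on the side $g_k\leq0$ and by a matrix $F'$ on the side $g_k\geq0$. Their determinants are $\Delta_L$ and $\Delta_{L\cup\{k\}}$. The matrix $F^{-1}F'$ fixes the hyperplane $g_k=0$ pointwise. So the $k$-th coordinate of $x=F^{-1}F'\varepsilon_k$ is $\det(F^{-1}F')\leq0$. For a small rational $t>0$, the distinct points $h+t\varepsilon_k$ and $h+tx$ therefore have the same image under $\varphi$. After scaling, they are the $g$-vectors of $\tau$-rigid pairs $(M,P)$ and $(M',P')$. We have $\dimv M=\dimv M'$, and $M\not\cong M'$ by Corollary~\ref{c:fibres}(2) and Lemma~\ref{l:same}. Thus (a) fails.
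\end{proof}

\section{Cartan determinants of $\tau$-tilting modules}\label{s:example}

\subsection{Chambers and extremal ideals}
In this subsection $A$ is again arbitrary.

\begin{lemma}\label{l:end}
Let $(M,P)$ be a support $\tau$-tilting pair. Suppose that the interior of its chamber meets the interior of $\sigma_\fa$. Then $\det C_{\End_A(M)}=\det C_{A/\fa}$.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_r$ be the indecomposable summands of $M$, and let $J$ be the support of $M$. By Section~\ref{ss:tau}, $\delta$ is linear on the chamber. It sends $g(M_k)$ to $\dimv M_k$, and it sends the remaining generators $-\varepsilon_i$, $i\notin J$, to $0$. Comparison with Lemma~\ref{l:extremal} gives $J=J_\fa$ and $D_M=C^{\tr}_{A/\fa}G_M$. Here $G_M$ and $D_M$ are the square matrices with columns $g(M_k)_J$ and $(\dimv M_k)_J$ respectively, and $\det G_M=\pm1$.

We now use the identity relating $G$-matrices, $D$-matrices and Cartan matrices from \cite[Section 2.2]{FGL}. Since $M$ is $\tau$-rigid, $\langle g(M_k),\dimv M_l\rangle=\dim\Hom_A(M_k,M_l)$. Thus $G_M^{\tr}D_M$ is, up to transposition, the Cartan matrix of $\End_A(M)$. The lemma follows on taking determinants.
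\end{proof}

\subsection{Proof of Theorem~\ref{t:example}}
Let $Q$ have two vertices and the arrows
\[
a,b,c\colon1\to2,\qquad y_1,\dots,y_5\colon2\to2,\qquad z_1,\dots,z_{10}\colon2\to1 .
\]
Let $A$ be the quotient of $KQ$ by all paths of length two other than the $ay_j$, $az_l$ and $bz_l$. Then $\operatorname{rad}^3A=0$, $\dimv P_1=(21,8)$ and $\dimv P_2=(10,6)$.

By Lemma~\ref{l:arrows}, $\delta_i(g)$ is the largest weight of a suffix-closed set of non-zero paths ending at $i$, where a path starting at $j$ has weight $g_j$. For $\alpha,\beta>0$ we obtain
\begin{align*}
\delta(\alpha,-\beta)&=\bigl(\alpha+10[2\alpha-\beta]_+,\ \bigl[\,3\alpha-\beta+5[\alpha-\beta]_+\bigr]_+\bigr),\\
\delta(-\alpha,\beta)&=\bigl([10\beta-\alpha]_+,\ 6\beta\bigr).
\end{align*}
On the positive quadrant $\delta(g)=C_A^{\tr}g$, and on the negative quadrant $\delta=0$. By \eqref{e:linear}, the Cartan determinants of the extremal factor algebras are as follows.
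\[
\begin{array}{c|c|c}
g&\text{range}&\det C_{A/\fa}\\ \hline
(\alpha,\beta)&&46\\
(\alpha,-\beta)&\beta<\alpha&46\\
(\alpha,-\beta)&\alpha<\beta<2\alpha&-9\\
(\alpha,-\beta)&2\alpha<\beta<3\alpha&1\\
(\alpha,-\beta)&3\alpha<\beta&1\\
(-\alpha,-\beta)&&1\\
(-\alpha,\beta)&\alpha\neq10\beta&6
\end{array}
\]

We claim that the interior of a chamber never meets the region with determinant $-9$. Otherwise $\Hom(g)$ would have an open orbit for some integer point $g=(\alpha,-\beta)$ with $\alpha<\beta<2\alpha$. Let $H=A/\langle y_j,z_l\rangle$ be the Kronecker algebra with three arrows. Applying $-\otimes_AH$, we would obtain a dense orbit of $\GL_\alpha\times\GL_\beta$ on triples of $\alpha\times\beta$ matrices. This is impossible, since $\alpha^2+\beta^2<3\alpha\beta$ in this range. By Lemma~\ref{l:end}, every basic support $\tau$-tilting module $M$ therefore satisfies $\det C_{\End_A(M)}\in\{1,6,46\}$.

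The preinjective $H$-modules have dimension vectors $(1,0),(3,1),(8,3),(21,8),\dots$. Let $N$ be the indecomposable one with $\dimv N=(21,8)$. Then $\Ext^1_H(N,N)=0$, and $N$ is the cokernel of a general presentation over $H$ of class $g=(21,-55)$. Let $f\in\Hom(g)$ be a general presentation over $A$. By Theorem~\ref{t:monomial}, its cokernel has dimension vector $\delta(g)=(21,8)$. This cokernel surjects onto the cokernel $N$ of $f\otimes_AH$, so it is isomorphic to $N$.

The map $\Hom_A(f,N)=\Hom_H(f\otimes_AH,N)$ is surjective because $\Ext^1_H(N,N)=0$. A minimal presentation of $N$ over $A$ is a direct summand of $f$, so $N$ is a $\tau$-rigid $A$-module. Thus $N$ and $P_1$ are indecomposable $\tau$-rigid modules with dimension vector $(21,8)$. They are not isomorphic, because their tops have dimensions $21$ and $1$. \qed

\end{document}
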